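\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sect}[1]{\vspace{0.5cm}\noindent{\large\bf #1}\par\vspace{0.2cm}}
\newcommand{\ruletitle}[1]{\vspace{0.4cm}\noindent{\bf #1}\par}
\begin{document}

\begin{center}
{\Large\bf Exact Flavour Sums for Hadronic Processes\\
with a Minimal Number of Squared Amplitudes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The number of partonic subprocesses in a hadronic cross section grows
quickly with the number of jets. Ten-jet production has 241 of them after
equivalent channels are identified. The one-doublet method of Boos, Ilyin
and Skachkova, which neglects mixing with the third generation, leaves 21
for $W+2$jets and 33 for $W+3$jets. Present generators merge such channels
and sample the flavours at random.

We show that the whole flavour sum can be done exactly by a few squared
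linear combinations of Feynman diagrams. Once each parton is specified as a
gluon, a quark or an antiquark, the number of squares is bounded
independently of the jet multiplicity, for any CKM matrix and with a
massive top quark. At leading order one square suffices for jets and
$t\bar t+$jets, and at most three for $W+$jets. The three numbers above
become 27, 13 and 17. We prove that these counts are minimal among rules
which use only relabelling and reflection symmetry. For QCD we also give
fixed flavour wave functions which perform the sum inside a recursive
amplitude calculation.
\end{abstract}

\sect{Introduction}

A jet cross section is a sum over the flavours of all incoming and outgoing
quarks. Its terms differ in their parton distribution functions (PDF), in
their CKM factors and in the interference between identical quarks. Boos,
Ilyin and Skachkova \cite{BIS} reduced this sum to a model with one quark
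doublet, using the gauge invariant classes of diagrams of \cite{BO} (see
also \cite{Pukhov}). They assume that the third generation does not mix and
that jet flavours are not observed. Every assignment of up and down quarks
remains a separate subprocess, so the count for $W+N$jets grows as $N^2$.
Subprocesses of mixed topology need two runs each.

Later work follows two lines. The first identifies channels with equal
matrix elements and groups them \cite{DKP,MG5,Pepper}. This is exact, but
each pattern of identical quarks is a new matrix element. The second treats
flavour as a random variable. Draggiotis, Kleiss and Papadopoulos
\cite{DKP} attach random flavour vectors to the quarks. MadGraph7
\cite{MG7} reduces $W^++2$jets from 20 matrix element codes to 7 by making
flavour a run-time label, which is then importance sampled \cite{MadNIS}.
Here the flavour sum is recovered on average over the additional random
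variables.

In this letter we use the same merged sets of diagrams as the second line,
but do the flavour sum exactly. Each diagram is multiplied by a calculable
coefficient, and the sum is squared. The result is non-negative, and it
equals the full flavour sum after averaging over jet labels and a mirror
reflection. The number of squares for $N$ jets is ${\cal O}(N)$, and neither
of the two assumptions above is needed for this.

Several ingredients come from elsewhere. Colour matrices have been
decomposed under the permutation group \cite{Zep,FHS}, and phase space
symmetry has been used to reduce a colour sum to a few rows of the colour
matrix \cite{FV}. Such a row is an interference term and need not be
positive. We take rows of the symmetric square root instead, as in
L\"owdin's orthogonalization \cite{Lowdin}. The rank argument in our 3rd
Rule is of the kind used for group frames \cite{Iverson}. The 4th Rule
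combines the Feller coupling for random permutations \cite{ABT} with the
even--odd factorization of \cite{CMV}. To our knowledge the resulting rules
for flavour sums are new.

Section 1 separates flavour from the amplitudes and establishes two
symmetries. The four rules are derived in Section 2. Section 3 works out
$W+2$jets analytically and compares the counts. Event generation and the
counting are described in the Appendix.

\sect{1. Amplitudes and flavour flows}

We take $n$ massless flavours, with $n=4$ or $5$. The other quarks keep
their masses. A {\it class} of subprocesses is fixed by saying of each light
parton only whether it is $g$, $q$ or $\bar q$. Suppose the class has $p$
light quarks and $\bar p$ light antiquarks in the final state. The group
$H=S_p\times S_{\bar p}$ permutes their labels.

An open quark line runs from an {\it entry} (an {\it in}-quark or
{\it out}-antiquark) to an {\it exit} (an {\it out}-quark or
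{\it in}-antiquark). We denote the number of light lines by $k$. Write each
vertex and propagator as a sum of terms of the form (flavour
matrix)$\times$(flavour independent factor). Gluon vertices give the unit
matrix. Propagators give projectors on the light quarks or on a heavy
quark. Electroweak vertices give charge, isospin, Yukawa or CKM matrices.
Closed loops give numbers.

A {\it flow} $\alpha$ is a pairing of entries with exits, together with the
product of flavour matrices on each line. For an assignment $\varphi$ of
external flavours, let $t_\alpha(\varphi)$ be the product of the
corresponding matrix elements. Collecting diagrams by flows gives
\begin{equation}
 M_\varphi=\sum_\alpha t_\alpha(\varphi)\,A_\alpha ,\qquad
 I_{\alpha\beta}(\Phi)\equiv\sum_{\rm spins,\ colours}A_\alpha^*A_\beta .
 \label{flow}
\end{equation}
The $A_\alpha$ include the Fermi signs and do not depend on $\varphi$. The
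phase space point $\Phi$ includes $x_1$ and $x_2$. We write $\|M\|^2$ for a
square summed over spins and colours.

Two cases serve as examples. In {\it QCD production}, that is jets or
$t\bar t+$jets with stable top quarks, a flow is just a pairing. In
$W^++$jets, at lowest electroweak order, one line also carries the matrix
$T$ whose non-zero elements are $T_{d_ju_i}=V_{ij}^*$.

\ruletitle{Relabelling}

An element $h\in H$ maps the diagrams of $\alpha$ at $\Phi$ to those of
$h\alpha$ at $h\Phi$. The Fermi sign of this map is the same for all flows.
Hence
\begin{equation}
 I_{h\alpha,h\beta}(h\Phi)=I_{\alpha\beta}(\Phi). \label{perm}
\end{equation}
We call an orbit of $H$ on the flows a {\it topology}. It is the list of
lines with the labels of the light final quarks and antiquarks erased.

Call a line {\it plain} if it joins two light final partons and has no
electroweak vertex. With $e$ electroweak vertices and $e'$ external heavy
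quarks, at most $e+e'+2$ lines are not plain. Each belongs to a finite list
of types, and together they fix the number of plain lines. Therefore
{\it at fixed electroweak order the number $m$ of topologies in a class is
bounded independently of the number of jets.}

In QCD production $m=1$, except for $q\bar q$ collisions with $k\ge2$. These
have the annihilation and scattering topologies of \cite{BIS}, so $m=2$. In
$W+$jets the boson is emitted either from a line containing a given
{\it in}-parton or from a line joining two final partons. This gives
$m=1,2,3$ for $gg$, $gq$, $qq$ collisions and $m=2+3$ for $q\bar q$
collisions. For small $k$ some of these are absent (Table~\ref{t1}).

\ruletitle{Reflection}

Let $\tilde\Phi$ be the mirror image of $\Phi$ in a plane containing the
beams. Consider tree diagrams in which widths occur only in propagators
common to all diagrams, such as that of a decaying $W$. Then
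\begin{equation}
 I_{\alpha\beta}(\tilde\Phi)=I_{\alpha\beta}(\Phi)^* . \label{refl}
\end{equation}

To see this, write the colour structure constants as commutators. The CKM
phases have been moved into $t_\alpha$, so every vertex and propagator is $i$
times a real combination of momenta, $\gamma$-matrices, chiral projectors
and colour generators. A tree has one more vertex than propagators, so
these factors of $i$ multiply to $\pm i$. Colour sums are real by the Fierz
identity. Polarization sums are real, and we take their gauge vector along
the time axis. Dirac traces are real polynomials in $g^{\mu\nu}$ and
$i\epsilon^{\mu\nu\rho\sigma}$. Conjugation and reflection thus have the same
effect, which is to reverse the sign of $\epsilon$. In QCD production there
is no $\gamma_5$, and $I$ is real at every point.

\sect{2. Squared amplitudes and the flavour sum}

We sum over all ordered assignments $\varphi$ and put $1/(p!\,\bar p!)$ into
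the phase space measure. This reproduces the usual factors for identical
quarks. The flux, the averaging factors and the gluon PDF's also go into
the measure. Let ${\cal L}_\varphi\ge0$ be the product of the PDF's of the
incoming quarks. The integrand of the class is
\begin{equation}
 \Sigma=\sum_\varphi{\cal L}_\varphi\|M_\varphi\|^2
       =\sum_{\alpha\beta}G_{\alpha\beta}I_{\alpha\beta},\qquad
 G_{\alpha\beta}=\sum_\varphi{\cal L}_\varphi\,
                 t_\alpha(\varphi)^*\,t_\beta(\varphi). \label{gram}
\end{equation}
The matrix $G$ is positive semidefinite and obeys
$G_{h\alpha,h\beta}=G_{\alpha\beta}$. Each element is a product of flavour
traces, one for each loop obtained by gluing $\alpha$ to $\beta$, with the
PDF's inserted as diagonal matrices. It depends on $\Phi$ only through
$x_1$, $x_2$ and the factorization scale, which we take invariant under
relabelling and reflection.

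We write $\Sigma\Longrightarrow\Sigma'$ if the average of $\Sigma'(h\Phi)$
over $H$ equals $\Sigma(\Phi)$ at every point. The two integrands then give
the same distribution of unlabelled jets, with any cuts. The average never
has to be computed, because the phase space integration performs it.

\ruletitle{One square for each topology. 1st Rule}

Let $S$ be the positive semidefinite square root of $G$, and put
$b_\alpha=\sum_\beta S_{\alpha\beta}A_\beta$. Since $S^\dagger S=G$, we have
$\Sigma=\sum_\alpha\|b_\alpha\|^2$. The positive square root is unique, so it
shares the symmetry of $G$: $S_{h\alpha,h\beta}=S_{\alpha\beta}$. With
(\ref{perm}) this gives
$$ \|b_{h\alpha}(h\Phi)\|^2=\|b_\alpha(\Phi)\|^2 . $$
All terms belonging to one topology therefore have the same average over
$H$. Choose one flow $\alpha_j$ in each topology, and let $\nu_j$ be the
number of flows in it. We obtain the first rule:
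\begin{equation}
 \Sigma\;\Longrightarrow\;\sum_{j=1}^m\|B_j\|^2,\qquad
 B_j=\sqrt{\nu_j}\,\sum_\beta\big(G^{1/2}\big)_{\alpha_j\beta}\,A_\beta .
 \label{r1}
\end{equation}

Each $B_j$ is gauge invariant. Indeed, the rows of $S$ span the same space
as the rows of $G$, and these are combinations of the vectors $t(\varphi)$.
So $B_j$ is a linear combination of the physical amplitudes $M_\varphi$.

The derivation uses no property of the CKM matrix, and it applies to
regularized loop amplitudes as well. It also allows flavour tagging.
Multiply ${\cal L}_\varphi$ in (\ref{gram}) by any non-negative weight which
depends on the flavours and momenta of the jets, but not on their labels.
Then $G_{h\alpha,h\beta}(h\Phi)=G_{\alpha\beta}(\Phi)$, the same holds for
$S$, and (\ref{r1}) follows with the same $m$.

\ruletitle{Two topologies in one square. 2nd Rule}

Suppose that (\ref{refl}) holds and that $G$ is real. The matrix $G$ is
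clearly real in QCD production. It is also real in $W+$jets for any CKM
phase. There $\varphi$ determines which up flavour turns into which down
flavour, so all non-zero $t_\alpha(\varphi)$ are equal.

The coefficients in $B_j$ are now real. The difference
$$ \|B_1+iB_2\|^2-\|B_1\|^2-\|B_2\|^2 $$
is thus a real linear combination of the ${\rm Im}\,I_{\alpha\beta}$, and by
(\ref{refl}) it is odd under reflection. The $\|B_j\|^2$ and $\Sigma$ are
even. From now on we include the reflection in the average denoted by
$\Longrightarrow$. With $B_{m+1}=0$, the second rule is
\begin{equation}
 \Sigma\;\Longrightarrow\;\sum_{j=1}^{\lceil m/2\rceil}
 \|B_{2j-1}+iB_{2j}\|^2 . \label{r2}
\end{equation}
In practice each generated event is reflected with probability $1/2$. This
step is unnecessary for mirror symmetric observables, and in QCD
production.

Thus, for any number of jets, {\it one square gives the complete flavour sum
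of a class in QCD production, and at most three give it in $W+$jets}.

The bound of three also holds for $\gamma+$jets, with $T$ replaced by the
charge matrix. For $Z+$jets we include the quark helicities in $\Phi$ and
take for $T$ the real diagonal coupling matrix for the chirality at the
entry of the line. The proof of (\ref{refl}) holds at fixed helicities of
massless quarks, and $G(\Phi)$ is covariant as in the tagged case, so three
squares again suffice. If $Z$--$\gamma^*$ interference is kept with a finite
width, $G$ is complex, and the 1st Rule gives at most five.

\ruletitle{The smallest number of squares. 3rd Rule}

Under the assumptions of the 2nd Rule, consider any prescription for a class
of the form
\begin{equation}
 \Sigma'=\sum_{j=1}^r\varepsilon_j\Big\|\sum_\alpha w_{j\alpha}A_\alpha\Big\|^2,
 \qquad\varepsilon_j=\pm1 . \label{gen}
\end{equation}
The complex coefficients may depend on the PDF's and the CKM matrix, but not
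otherwise on momenta, spins or colours. Lists of physical channels with
multiplicity factors are of this form. So are finite sums over external
flavour vectors.

Write $w_j=u_j+iv_j$ with real vectors $u_j$, $v_j$. By (\ref{perm}) and
(\ref{refl}), the average of $\Sigma'$ is
$\sum X_{\alpha\beta}I_{\alpha\beta}$, where
\begin{equation}
 X=\sum_j\varepsilon_j\,\big\langle u_ju_j^T+v_jv_j^T\big\rangle_H
 \label{X}
\end{equation}
and the brackets average over simultaneous permutations of rows and columns.
We call the prescription {\it universal} if $X=G$. This means that it is
correct whatever values the $I_{\alpha\beta}$ take, subject to (\ref{perm})
and (\ref{refl}).

All complex irreducible representations of $H$ can be realized by real
matrices. The real space spanned by the flows therefore decomposes as
$\bigoplus_\lambda\mathbb R^{d_\lambda}\otimes\mathbb R^{m_\lambda}$, where
$d_\lambda$ is the dimension of $\lambda$ and $m_\lambda$ its multiplicity.
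By Schur's lemma $G=\bigoplus_\lambda 1\otimes G_\lambda$. The components of
a vector $u$ form $d_\lambda\times m_\lambda$ matrices $U_\lambda$, and the
Schur orthogonality relations give
$$ \langle uu^T\rangle_H=\bigoplus_\lambda
   1\otimes\frac{U_\lambda^TU_\lambda}{d_\lambda}. $$
Each $U_\lambda^TU_\lambda$ has rank at most $d_\lambda$, and (\ref{X})
contains $2r$ such terms. So $X=G$ requires
${\rm rank}\,G_\lambda\le2rd_\lambda$ for all $\lambda$.

Conversely, suppose these inequalities hold. Write
$d_\lambda G_\lambda=Y_\lambda^TY_\lambda$, where $Y_\lambda$ has
$2rd_\lambda$ rows. Cut it into $2r$ blocks of $d_\lambda$ rows and use the
blocks as the components of $u_1,v_1,\dots,u_r,v_r$. Then $X=G$ with all
$\varepsilon_j=+1$. This proves the third rule: the least number of squares
in a universal prescription is
\begin{equation}
 r_{\min}=\max_\lambda
 \left\lceil\frac{{\rm rank}\,G_\lambda}{2d_\lambda}\right\rceil ,
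 \label{r3}
\end{equation}
and it is reached without negative weights.

We now show that $r_{\min}=\lceil m/2\rceil$ in $W+$jets when the quark PDF's
are strictly positive. The trivial representation has $d_\lambda=1$ and
$m_\lambda=m$. Up to normalization, its block $G_\lambda$ is the Gram matrix
of the $m$ tensors obtained by summing $t_\alpha$ over each topology. It is
enough to show that these tensors are linearly independent.

Contract all final quark indices with one vector, all final antiquark
indices with another, and each incoming index with a vector of its own.
Each tensor becomes a non-zero multiple of a monomial in the bilinears
$\xi^T\eta$ and $\xi^TT\eta$. Here $\xi$ runs over the exit vectors and
$\eta$ over the entry vectors. The monomial records the list of lines, so
different topologies give different monomials.

There are at most four vectors, so one of the two kinds has at most two. If
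these are entry vectors, take them along the flavours $u$ and $c$. Then
$\eta_1,\eta_2,T\eta_1,T\eta_2$ are linearly independent, and a suitable
choice of the $\xi$'s gives the bilinears arbitrary values. If they are exit
vectors, use $d$, $s$ and $T^T$ in the same way. The monomials are therefore
linearly independent. Hence the 2nd Rule is optimal for $W+$jets in every
class and at every multiplicity. In QCD production it gives one square,
which is optimal trivially.

\ruletitle{Fixed flavour wave functions. 4th Rule}

The rules above attach a number to each diagram. A recursive program has no
individual diagrams, and there it is more convenient to attach a flavour
vector to each external quark, as in \cite{DKP}. We show that in QCD
production at tree level these vectors need not be random.

Consider first $gg$ and $gq$ collisions. Number the entries and the exits
from 1 to $k$, with the {\it in}-quark, if there is one, as entry $k$. (For
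an {\it in}-antiquark exchange entries and exits.) The flow $\sigma\in S_k$
joins entry $i$ to exit $\sigma(i)$, and
$$ G_{\sigma\tau}=F\,n^{c(\sigma^{-1}\tau)-1}. $$
Here $c$ counts cycles, $F=\sum_af_a(x)$ for $gq$, and $F=n$ for $gg$.

The group $H$ contains all permutations of the exits and all permutations of
the first $k-1$ entries. So the average of $I_{\sigma\tau}$ over $H$ is a
function $J(\sigma^{-1}\tau)$ which satisfies
\begin{equation}
 J(h\pi)=J(\pi h),\qquad h\in S_{k-1}. \label{cyc}
\end{equation}
Thus $J(\pi)$ depends only on the cycle type of $\pi$ and on the length of
the cycle containing $k$. We extend $J$ linearly to the group algebra. Since
$\Sigma$ equals its own average,
$\Sigma=k!\,F\sum_\pi n^{c(\pi)-1}J(\pi)$.

Let $s_j$ be the transposition $(j,j+1)$. The Feller coupling takes the form
\begin{equation}
 \sum_{\pi\in S_k}n^{c(\pi)}J(\pi)
 =J\Big(n\prod_{j=1}^{k-1}(n+j\,s_j)\Big), \label{feller}
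\end{equation}
with the factors in any order. To check it, note that the cycles of a
product of distinct $s_j$ are the runs of consecutive labels which they
link, whatever their order. Collect the terms in which $k$ lies in a cycle
of length $\ell$. On the left this cycle can be chosen in
$(k-1)\cdots(k-\ell+1)$ ways and has weight $n$. On the right its links
supply the same product, and the missing link $j=k-\ell$ supplies $n$ (for
$\ell=k$ the prefactor does). On each side what remains is the same
expression for $k-\ell$ labels. Induction on $k$ shows that the total
coefficients agree for every cycle type and every $\ell$.

For $k\le n+1$ each factor in (\ref{feller}) has a real square root:
$$ n+j\,s_j=(\kappa_j^++\kappa_j^-s_j)^2,\qquad
   \kappa_j^\pm=\tfrac12\big(\sqrt{n+j}\pm\sqrt{n-j}\big). $$
Let $E$ be the product of the roots with $j=k-1,k-3,\dots$, and $E'$ the
product of those with $j=k-2,k-4,\dots$. The factors within each product
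commute, and $E'$ does not move $k$. Put $EE'=\sum_\sigma w_\sigma\sigma$.
Using (\ref{cyc}) and then (\ref{feller}),
\begin{equation}
 \sum_{\sigma\tau}w_\sigma w_\tau J(\sigma^{-1}\tau)
 =J(E'E^2E')=J(E^2E'^2)=\sum_\pi n^{c(\pi)-1}J(\pi). \label{sq}
\end{equation}

It remains to produce $w_\sigma$ from external wave functions. Let $\Gamma$
be the $k\times k$ matrix with the block
$$ \begin{pmatrix}\sqrt{\kappa_j^+}&\sqrt{\kappa_j^-}\\[2pt]
                  \sqrt{\kappa_j^-}&\sqrt{\kappa_j^+}\end{pmatrix} $$
in rows and columns $j,j+1$ for each factor of $E$, and with 1 in the
remaining diagonal places. Define $\Gamma'$ from $E'$ in the same way. We
have
$$ \prod_i(\Gamma\Gamma')_{\sigma(i)\,i}
  =\sum_\mu\prod_i\Gamma_{\sigma(i)\,\mu(i)}\,\Gamma'_{\mu(i)\,i}, $$
where $\mu$ runs over all maps of $\{1,\dots,k\}$ into itself. Every pair
$\{j,j+1\}$ is a block of one of the two matrices, so in a non-zero term
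exactly two values of $\mu$ fall in it. The label 1 is a block by itself in
one of them, so it is taken exactly once. Hence each label is taken once
and $\mu$ is a permutation. The sum is then the coefficient of $\sigma$ in
$EE'$, which is $w_\sigma$.

Together with (\ref{sq}) this gives the fourth rule. Let $M_\Gamma$ be the
ordinary tree amplitude with $k$ auxiliary flavours, in which exit $i$
carries row $i$ of $\Gamma$ and entry $i$ carries column $i$ of $\Gamma'$.
For $k\le n+1$,
\begin{equation}
 \Sigma\;\Longrightarrow\;k!\,F\,\|M_\Gamma\|^2 . \label{r4}
\end{equation}
Each flavour vector is constant and has at most two non-zero components.

With two incoming quarks or antiquarks, define
\begin{equation}
 F_i=\sum_af^{(i)}_a(x_i),\qquad L=\sum_af^{(1)}_a(x_1)\,f^{(2)}_a(x_2),
 \label{lum}
\end{equation}
where $f^{(i)}_a$ is the density of flavour $a$ for parton $i$. Sort the
assignments by the number $j$ of lines with the flavour of parton 2, and by
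whether parton 1 shares that flavour. The luminosity is $L$ if it does and
$F_1F_2-L$ if it does not. Relabelling fixes the positions of the final
partons of that flavour, and gives a binomial factor for the quarks and
another for the antiquarks.

The other $k-j$ lines range over $n-1$ flavours and contain at most one
{\it in}-parton. The derivation of (\ref{r4}) used only the relabelling of
the lines being summed, so it applies to them with $n\to n-1$. Counting the
allowed $j$ gives $2k-2$ amplitudes for $qq$ and $2k-1$ for $q\bar q$, again
for $k\le n+1$. With five flavours this covers every class up to eleven
jets.

\sect{3. Example: $W+2$jets and higher multiplicities}

We begin with a simple check, $qq\to qq$. Its flows are the $t$- and
$u$-channel diagrams, with $G_{tt}=G_{uu}=F_1F_2$ and $G_{tu}=L$. The 1st
Rule gives
$$ \Sigma\Longrightarrow2\,\|z_+A_t+z_-A_u\|^2,\qquad
   z_\pm=\tfrac12\big(\sqrt{F_1F_2+L}\pm\sqrt{F_1F_2-L}\big). $$
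Since $z_+^2+z_-^2=F_1F_2$ and $2z_+z_-=L$, averaging over
$t\leftrightarrow u$ returns $\Sigma$. Note that both diagrams have the
scattering topology, yet their interference comes with $L$. The first rule
of \cite{BIS}, read literally, would give it the factorized luminosity.

The largest class in $W^++2$jets is $q_a\bar q_b\to q_x\bar q_yW^+$, where
the subscripts are flavours. For $n=5$ and a general CKM matrix it contains
96 channels. In the approximation of \cite{BIS} it consists of four
subprocesses, all of mixed topology. The flavour tensors are
$$ t_1=T_{xa}\delta_{by},\quad t_2=\delta_{xa}T_{by},\quad
   t_3=T_{ba}\delta_{xy},\quad t_4=\delta_{ba}T_{xy}. $$
Put $f_a=f_a(x_1)$, $\bar f_b=f_{\bar b}(x_2)$,
$\omega_a=(T^\dagger T)_{aa}$ and $\omega'_a=(TT^\dagger)_{aa}$, and define
\begin{align*}
 P&=\sum_{ab}\omega_af_a\bar f_b, & Q&=\sum_{ab}\omega'_bf_a\bar f_b, &
 C&=\sum_{ab}|T_{ba}|^2f_a\bar f_b,\\
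 L_1&=\sum_a\omega_af_a\bar f_a, & L_2&=\sum_a\omega'_af_a\bar f_a, &
 L_3&=L\sum_a\omega_a .
\end{align*}
The diagonal of $T$ vanishes, so (\ref{gram}) becomes
\begin{equation}
 G=\begin{pmatrix}P&0&C&L_1\\0&Q&C&L_2\\C&C&nC&0\\L_1&L_2&0&L_3\end{pmatrix}.
 \label{G4}
\end{equation}

As a check, take $n=4$ with Cabibbo mixing, and restrict the sum in
(\ref{gram}) to $a$ of up type and $b,x,y$ of down type. The surviving
elements are $G_{11}=(f_u+f_c)(\bar f_d+\bar f_s)$, $G_{33}=2C$ and
$G_{13}=G_{31}=C$. These are the three weights used in Section 3 of
\cite{BIS}.

In this class $H$ is trivial, so any real factorization of $G$ can replace
the square root. Completing squares in (\ref{G4}) gives
\begin{align*}
 B_1&=\frac{PA_1+CA_3+L_1A_4}{\sqrt P}, &
 B_2&=\frac{QA_2+CA_3+L_2A_4}{\sqrt Q},\\
 B_3&=\frac{D_{33}A_3+D_{34}A_4}{\sqrt{D_{33}}}, &
 B_4&=\sqrt{D_{44}-D_{34}^2/D_{33}}\;A_4,
\end{align*}
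where
$$ D_{33}=nC-\frac{C^2}P-\frac{C^2}Q,\quad
   D_{34}=-\frac{CL_1}P-\frac{CL_2}Q,\quad
   D_{44}=L_3-\frac{L_1^2}P-\frac{L_2^2}Q . $$
The roots are real, because $G$ is positive definite by the independence
proved under the 3rd Rule. All 96 channels are thus contained in
\begin{equation}
 \|B_1+iB_2\|^2+\|B_3+iB_4\|^2 .
\end{equation}

Each of the other ten classes needs one square, so the total is 13 in place
of 21. If classes related by exchange of the beams are counted once, there
are seven sets of diagrams, the same number as in \cite{MG7}. Eight squares
built from them give the full flavour sum.

For $N\ge2$ jets the total number of squares is
\begin{equation}
 11\lfloor N/2\rfloor+4\lceil N/2\rceil-2\quad(W^++N\mbox{jets}),\qquad
 3\lfloor N/2\rfloor+2\lceil N/2\rceil+2\quad(N\mbox{ jets}), \label{tot}
\end{equation}
in the counting conventions of \cite{BIS} and \cite{DKP} respectively.
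Table~\ref{t2} gives the comparison.

\sect{Conclusions}

At fixed electroweak order, the flavour sum of any class of hadronic
subprocesses is equivalent to a sum of gauge invariant squares whose number
is bounded independently of the jet multiplicity. This holds with the full
CKM matrix, with massive heavy quarks and with flavour tagging. For untagged
jets at leading order, one square per class is enough in QCD production. In
$W+$jets at most 1, 1, 2 and 3 are needed for $gg$, $gq$, $qq$ and $q\bar q$
collisions. Formula (\ref{r3}) shows that no universal prescription improves
on Table~\ref{t1}. It does not exclude a further reduction based on special
identities between the amplitudes of a particular theory.

These results are analytic and count squared amplitudes. We have not
implemented the rules, and we make no claim about running time or Monte
Carlo variance. A square in general contains diagrams from all flows of its
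class, so it costs more than a single physical channel.

\sect{Appendix}

{\it Event generation.} For the 1st and 2nd Rules a program generates the
diagrams of a class once and records the flow of each. The matrix $G^{1/2}$
is computed once per phase space point. Its dimension is $k!$ in QCD
production and $k\cdot k!$ in $W+$jets, and in both cases it is common to
all helicities and colours.

Events are drawn from the non-negative integrand (\ref{r2}). After a random
relabelling and a random reflection they are distributed exactly as
$\Sigma$. If a parton shower needs physical flavours, they are assigned with
probabilities ${\cal L}_\varphi\|M_\varphi\|^2/\Sigma$. This step uses the
individual channels, but only for accepted events.

{\it Counting.} With $N$ jets, a class with $k$ lines and two, one or no
incoming gluons exists if $2k\le N$, $2k\le N+1$ or $2k\le N+2$
respectively. For $W^++$jets we count all nine ordered initial states, which
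is the convention giving 21 and 33 in \cite{BIS}. For jets we count $gg$,
$gq$, $qg$, $qq$ and $q\bar q$, as in the table of \cite{DKP}, and include
the purely gluonic class. Summing Table~\ref{t1} gives (\ref{tot}).

To extend the count of \cite{BIS} to larger $N$, cross all partons to the
final state. In the one-doublet model the numbers of $(u,\bar u,d,\bar d)$
are then $(j,\,j+1,\,k-j,\,k-1-j)$, with $0\le j<k$. Choosing an ordered
initial state and summing over $j$ gives $k$ subprocesses with two incoming
gluons and $8k-4$ with one. With no incoming gluon there are 2 for $k=1$ and
$16k-18$ for $k\ge2$.

\sect{Tables}

\begin{table}[h]
\centering
\begin{tabular}{|l|cc|ccc|}
\hline
 & \multicolumn{2}{c|}{QCD production} & \multicolumn{3}{c|}{$W+$jets}\\
Initial state & $k=1$ & $k\ge2$ & $k=1$ & $k=2$ & $k\ge3$\\
\hline
$gg$                 & 1 (1) & 1 (1) & 1 (1) & 1 (1) & 1 (1)\\
$gq$, $g\bar q$      & 1 (1) & 1 (1) & 1 (1) & 1 (2) & 1 (2)\\
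$qq$, $\bar q\bar q$ & --    & 1 (1) & --    & 1 (2) & 2 (3)\\
$q\bar q$            & 1 (1) & 1 (2) & 1 (1) & 2 (4) & 3 (5)\\
\hline
\end{tabular}
\caption{The minimal number of squares in a class with $k$ light quark
lines. The number of topologies is in parentheses.\label{t1}}
\end{table}

\begin{table}[h]
\centering
\begin{tabular}{|l|rrrrrrr|}
\hline
Number of jets & 2 & 3 & 4 & 5 & 6 & 8 & 10\\
\hline
$W^++$jets, method of \cite{BIS} & 21 & 33 & 65 & 85 & 134 & 228 & 347\\
$W^++$jets, 2nd Rule, full CKM   & 13 & 17 & 28 & 32 & 43 & 58 & 73\\
\hline
Jets, distinct processes \cite{DKP} & 10 & 14 & 28 & 36 & 64 & 130 & 241\\
Jets, 4th Rule                      & 10 & 12 & 22 & 24 & 38 & 58 & 82\\
Jets, 2nd Rule                      & 7 & 9 & 12 & 14 & 17 & 22 & 27\\
\hline
\end{tabular}
\caption{Subprocesses or squared amplitudes needed without flavour sampling.
The first row has four flavours and Cabibbo mixing, and its entries beyond
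three jets are derived in the Appendix. The other rows have five light
flavours in the final state.\label{t2}}
\end{table}

\end{document}
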